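\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp quantization rates for optimal stopping of partially observed piecewise-deterministic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
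\maketitle

\begin{abstract}
We study optimal stopping before the $N$-th jump for a piecewise-deterministic Markov process whose $q$ post-jump locations are observed through a noise. We quantize the filter with $\nu$ points per step, independently of the reward, and compute a stopping time together with its exact expected reward. The quantization error is at most $CN\nu^{-2/(q-1)}$ times the oscillation of the reward, where $C$ is an absolute constant. The bound of Brandejsky, de Saporta and Dufour for this problem is of order $N\nu^{-1/(2q)}+2^N\nu^{-1/q}$. We also prove a matching lower bound, valid for every stopping rule with $\nu$ memory states.
\end{abstract}

\noindent 60G40, 60J25, 93E11, 93E20, 94A34

\section{Introduction}

The purpose of this paper is to determine how accurately a quantized filter can solve the optimal stopping problem for a partially observed piecewise-deterministic Markov process (PDMP). Such a process, in the sense of Davis \cite{davis}, follows a deterministic flow between jumps. A jump occurs either at a state-dependent rate or because the flow has reached the boundary of the state space.

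We work in the framework of Brandejsky, de Saporta and Dufour \cite{bsd}. The process $(X_t)_{t\ge0}$ has $q$ possible post-jump locations. Its jump times $T_n$ are observed, while the post-jump locations are only measured through a noise. For a reward $g$ and a horizon $N$, one wants to compute
$$V_0=\sup_{\sigma\le T_N}\E[g(X_\sigma)],$$
where $\sigma$ ranges over the stopping times of the observed filtration, and to find a stopping time that nearly attains this value.

The method of \cite{bsd}, which builds on \cite{sdg,prs}, quantizes the pair formed by the filter $\Pi_n$ and the inter-jump time $S_n$. Its error bounds \cite[Theorems 5.8 and 5.17]{bsd} involve the square root of the quantization error on $S_n$, and the quantization error on $\Pi_n$ multiplied by a constant of order $2^{N-n}$. They also require a lower bound on the time step $\Delta$. The pair $(\Pi_n,S_n)$ lives in dimension $q$, so its quantization error with $\nu$ points is in general of order $\nu^{-1/q}$. The resulting bound for the value is of order $N\nu^{-1/(2q)}+2^N\nu^{-1/q}$.

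We propose another scheme, also with $\nu$ points per step and with grids that do not depend on $g$. It returns a number $\widehat V_0$ and a stopping time $\widehat\sigma$ such that $\E[g(X_{\widehat\sigma})]=\widehat V_0$ and, for every $\Delta>0$,
\begin{equation}\label{eq-intro}
0\le V_0-\widehat V_0\le a\Delta+C_0\osc(g)\,(N-1)\,\nu^{-2/(q-1)}.
\end{equation}
Here $a$ does not depend on $N$ and $C_0$ is an absolute constant (Theorem~\ref{th-main}). Conversely, for all $q\ge2$ and $N\ge3$ we exhibit a model with $\osc(g)=1$ in which every rule with $\nu$ memory states loses at least $\min\{\varepsilon_q,\,c_0N\nu^{-2/(q-1)}\}$, where $c_0>0$ is absolute and $\varepsilon_q>0$ depends only on $q$ (Theorem~\ref{th-lower}). For $\varepsilon<\varepsilon_q$, the number of points needed to guarantee a loss of at most $\varepsilon\osc(g)$ is therefore $(KN/\varepsilon)^{(q-1)/2}$, with $K$ between two absolute constants.

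Discretizations of the filter have since been used for change-point detection in PDMPs \cite{cleynen}, and they are widely studied for partially observed Markov decision processes, see e.g.\ \cite{saldi}. The bound of \cite{pineau} for point-based value iteration is linear in the mesh of the grid, hence of order $\nu^{-1/(q-1)}$. The recent paper \cite{kutay} treats finite-memory control of discounted models. It gives an upper bound that is linear in the projection errors and a lower bound based on Fano's inequality. The exponent $2/(q-1)$ is known in static problems that involve a single convex body or function. These include approximation by polytopes \cite{bronshtein,dudley,nnr} and the loss of mutual information when a channel output is quantized \cite{kartowsky,tal}. In dimension one, second-order quantization bounds for Lipschitz convex functions appear in \cite{lemaire}. Three difficulties separate these results from ours.

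Firstly, the grids are built before the reward is known, and the law of the filter may be singular. We therefore need, for an arbitrary law on the simplex, one partition that is accurate to second order for all Lipschitz convex functions at once. Theorem~\ref{th-quant} provides it and is, to our knowledge, new. Its proof applies Dudley's construction \cite{dudley} to an entropic optimal transport potential.

Secondly, not having stopped yet is itself informative, and this spoils the cancellation of first-order terms. We restore it by quantizing recursively, in the spirit of \cite{ppp}, and by storing at each grid point a vector of conditional rewards, as in \cite{pineau,smallwood}.

Thirdly, the factor $N$ in the lower bound means that no rule can avoid losing information at a positive proportion of the steps. We must exclude that a rule concentrates the law of its own filter so as to make later steps cheap. We do so by combining positivity with a weak-type estimate for singular integrals, an idea borrowed from \cite{allard,dpr}.

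The scope of the results is as follows. The lower bound is a worst-case statement about rules whose record of the past takes $\nu$ values. It does not apply to rules that keep the exact filter in memory, such as the stopping time of \cite{bsd}. As in \cite{bsd}, the grids and weights are assumed to be computed exactly. The constant $C_0$ is very large and comes from a random construction; an explicit partition gives \eqref{eq-intro} with $600(q-1)^3$ in its place. We do not know whether $\varepsilon_q$ can be taken independent of $q$.

Section~\ref{sec-def} sets out the model. Sections~\ref{sec-filter} and~\ref{sec-dp} contain what we need on filtering and dynamic programming. The scheme is constructed and analysed in Section~\ref{sec-quant}, and the lower bound is proved in Section~\ref{sec-example}. Three technical lemmas are proved in the Appendices.

\section{Definition and notation}\label{sec-def}

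We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm, $|\cdot|_1$ for the $\ell^1$ norm, and $(e_i)$ for the canonical basis. The Lebesgue measure of a set $K$ is $|K|$. For probability densities we set $\KL(p\|p')=\int p\log(p/p')$ and $\TV(p,p')=\int(p'-p)_+$.

\subsection{The process and the assumptions}

Let $(X_t)_{t\ge0}$ be a PDMP on an open set $E\subset\R^d$, with flow $\Phi$, jump rate $\lambda$ and transition kernel $Q$. Let $t^*(x)$ be the time at which the flow started from $x$ reaches $\partial E$, and let $\Lambda(x,t)=\int_0^t\lambda(\Phi(x,s))ds$. The jump times are $0=T_0<T_1<\cdots$, and we set $S_n=T_n-T_{n-1}$ and $Z_n=X_{T_n}$. Given the past at time $T_n$, the event $\{S_{n+1}>t\}$ has probability $\1_{\{t<t^*(Z_n)\}}e^{-\Lambda(Z_n,t)}$. Until the next jump $X_{T_n+t}=\Phi(Z_n,t)$, and $Z_{n+1}$ is then drawn from $Q(\Phi(Z_n,S_{n+1}),\cdot)$. The following assumptions are taken from \cite{bsd}.

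\begin{hyp}\label{hyp-1}
There is a set $E_0=\{x_1,\ldots,x_q\}\subset E$, $q\ge2$, that contains $Z_0$ and carries all the measures $Q(x,\cdot)$. The times $t_i^*=t^*(x_i)$ are finite, and $\lambda$ is bounded by $C_\lambda$.
\end{hyp}

\begin{hyp}\label{hyp-2}
The reward $g$ is bounded and measurable. For each $i$, the function $t\mapsto g(\Phi(x_i,t))$ is $[g]_2$-Lipschitz on $[0,t_i^*]$.
\end{hyp}

We set $r=q-1$, $\bar t=\max_it_i^*$ and $\osc(g)=\sup g-\inf g$. Probability measures on $E_0$ are identified with points of the simplex $\PR\subset\R^q$. The law of $Z_0$ is an arbitrary $\pi_0\in\PR$.

\subsection{Partially observed optimal stopping problem}

At time $T_n$, $n\ge1$, one observes $O_n=(S_n,Y_n)$, where $Y_n=\varphi(Z_n)+W_n$ and $\varphi:E_0\to\R^d$. The $W_n$ are i.i.d.\ with density $f_W$ and independent of the process. Let $\F_n=\sigma(Z_0,\ldots,Z_n,O_1,\ldots,O_n)$. The value $V_0$ is the supremum of $\E[g(X_\sigma)]$ over the stopping times $\sigma\le T_N$ of the filtration generated by the marked point process $(T_n,Y_n)_{n\ge1}$.

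A \emph{rule} with horizon $k$ is a sequence of \emph{delays} $R_0,\ldots,R_{k-1}$ in $[0,\bar t\,]$, where $R_n$ is a Borel function of $O_1,\ldots,O_n$. Let $\kappa$ be the first $n<k$ such that $R_n<S_{n+1}$. The rule stops at $\sigma=T_\kappa+R_\kappa$. If there is no such $n$, we set $\kappa=k$ and $\sigma=T_k$. Up to null sets, the observed stopping times bounded by $T_k$ are exactly those given by rules with horizon $k$; see \cite[Appendix A2, Theorem T33]{bremaud} and \cite[Appendix A]{bsd}.

\begin{definition}\label{def-size}
A rule has \emph{size} $\nu$ if there are Borel maps $F_n$ and $G_n$ such that, with $M_0=1$,
$$M_n=F_n(M_{n-1},O_n)\in\{1,\ldots,\nu\},\qquad R_n=G_n(M_{n-1},O_n),\qquad n\ge1.$$
\end{definition}

\section{Filtering}\label{sec-filter}

We need Bayes' formula for an observer who may have discarded part of the past. Let $\mathcal T=\{t_1^*,\ldots,t_q^*\}$ and $\mm(ds,dy)=\big(ds+\sum_{t\in\mathcal T}\delta_t(ds)\big)dy$. For $o=(s,y)$, set $k_{ij}(o)=0$ if $s>t_i^*$, and otherwise
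$$k_{ij}(o)=\big(\lambda(\Phi(x_i,s))\1_{\{s\notin\mathcal T\}}+\1_{\{s=t_i^*\}}\big)e^{-\Lambda(x_i,s)}Q(\Phi(x_i,s),x_j)f_W(y-\varphi(x_j)).$$
For $\pi\in\PR$, define
$$k(\pi,o)=\sum_{i,j}\pi^ik_{ij}(o),\qquad \Psi^j(\pi,o)=\frac{\sum_i\pi^ik_{ij}(o)}{k(\pi,o)},$$
with $\Psi(\pi,o)=\pi$ when $k(\pi,o)=0$. If the $t_i^*$ are distinct, $\Psi$ is the filtering map of \cite[Proposition 3.4]{bsd}. The present form also allows them to coincide.

\begin{lemma}\label{lem-bayes}
Let $\mathcal H\subset\F_n$ be a $\sigma$-field and let $\Pi$ be the law of $Z_n$ given $\mathcal H$. Then the law of $O_{n+1}$ given $\mathcal H$ is $k(\Pi,o)\mm(do)$, and the law of $Z_{n+1}$ given $\mathcal H$ and $O_{n+1}$ is $\Psi(\Pi,O_{n+1})$.
\end{lemma}

\begin{proof}
On $\{Z_n=x_i\}$, the construction of the process gives $\PP(Z_{n+1}=x_j,O_{n+1}\in do\mid\F_n)=k_{ij}(o)\mm(do)$. Given $\mathcal H$, this probability is therefore $\sum_i\Pi^ik_{ij}(o)\mm(do)=\Psi^j(\Pi,o)k(\Pi,o)\mm(do)$.
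\end{proof}

\section{Dynamic programming}\label{sec-dp}

In this section we restrict the delays to a finite set, at a cost that does not depend on the horizon. We then derive the half of the dynamic programming equation that will be used. Fix $\Delta>0$ and let
$$U=(\Delta\N\cap[0,\bar t\,])\cup\mathcal T,\qquad\text{where }\N=\{0,1,\ldots\}.$$

\begin{definition}
The \emph{performance vector} of a rule is $\alpha=(\E_i[g(X_\sigma)])_{1\le i\le q}$, where $\E_i$ refers to the process started from $x_i$. For $0\le n\le N$, let $\mathcal A_n\subset[\inf g,\sup g]^q$ be the set of performance vectors of the rules with horizon $N-n$ and delays in $U$. Set
$$v_n(\pi)=\sup_{\alpha\in\mathcal A_n}\langle\alpha,\pi\rangle.$$
\end{definition}

Thus $v_n$ is convex, as in \cite{smallwood}, and $v_N(\pi)=\sum_ig(x_i)\pi^i$ is linear.

\begin{proposition}\label{prop-time}
One has $0\le V_0-v_0(\pi_0)\le a\Delta$, where $a=[g]_2+C_\lambda\osc(g)$.
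\end{proposition}

\begin{proof}
The first inequality is clear. Take any rule $(R_n)$ with horizon $N$, and let $R_n'$ be the largest element of $U$ not exceeding $R_n$. Denote by $\kappa'$ and $\sigma'$ the index and the time at which the rule $(R_n')$ stops. One has $0\le R_n-R_n'\le\Delta$ and $\kappa'\le\kappa$. Since $\mathcal T\subset U$, the inequality $R_n'<t^*(Z_n)$ implies $R_n<t^*(Z_n)$. Hence
$$\PP(R_n'<S_{n+1}\le R_n\mid\F_n)\le C_\lambda\Delta\,\PP(R_n'<S_{n+1}\mid\F_n).$$
Multiply by $\1_{\{\kappa'\ge n\}}$, take expectations and sum over $n<N$. The event $\bigcup_{n<N}\{\kappa'=n,\,S_{n+1}\le R_n\}$ thus has probability at most $C_\lambda\Delta\sum_{n<N}\PP(\kappa'=n)\le C_\lambda\Delta$. Outside this event $\kappa=\kappa'$, so that $|g(X_\sigma)-g(X_{\sigma'})|\le[g]_2\Delta$.
\end{proof}

For $u\in U$ and $f$ bounded and measurable on $\PR$, define
\begin{align*}
H^i(u)&=\1_{\{u<t_i^*\}}e^{-\Lambda(x_i,u)}g(\Phi(x_i,u)),\\
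Jf(\pi,u)&=\langle H(u),\pi\rangle+\int\1_{\{s\le u\}}f(\Psi(\pi,o))k(\pi,o)\mm(do).
\end{align*}

\begin{proposition}\label{prop-dp}
For $n<N$ and $\pi\in\PR$, one has $v_n(\pi)\le\max_{u\in U}Jv_{n+1}(\pi,u)$.
\end{proposition}

\begin{proof}
Let $\alpha\in\mathcal A_n$ come from a rule with $R_0=u$. Fixing $O_1=o$ in the later delays gives a rule with horizon $N-n-1$. Its performance vector $\alpha_o\in\mathcal A_{n+1}$ is measurable in $o$ by Fubini's theorem. The Markov property at $T_1$ yields
\begin{equation}\label{eq-step}
\alpha^i=H^i(u)+\sum_j\int\1_{\{s\le u\}}\alpha_o^j\,k_{ij}(o)\mm(do).
\end{equation}
Multiply by $\pi^i$, sum over $i$, and use $\langle\alpha_o,\Psi(\pi,o)\rangle\le v_{n+1}(\Psi(\pi,o))$.
\end{proof}

\begin{remark}
The term $\langle H(u),\pi\rangle$ averages the product of the reward and the survival probability, as in \cite[Lemma C.1]{bsd}. Definitions 4.3 and 5.6 of \cite{bsd} use instead the product of the two averages, which is not the same quantity. For $q=2$, $\lambda=0$, $g=1$ and $t_1^*<u<t_2^*$, the former is $\pi(\{x_2\})$ and the latter is its square. Our proofs use neither these definitions nor the error bounds based on them.
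\end{remark}

\section{Numerical approximation by quantization}\label{sec-quant}

We first state a quantization theorem for a single law on the simplex. We then define the scheme and deduce its rate of convergence. The quantization theorem is proved in Section~\ref{sec-construction}.

\subsection{Quantization for convex functions}

Let $\mathcal C$ be the set of functions $f(\pi)=\sup_{\alpha\in\mathcal A}\langle\alpha,\pi\rangle$ on $\R_+^q$, where $\mathcal A$ is a nonempty subset of $[0,1]^q$.

\begin{definition}
A \emph{quantizer} of size $\nu$ is a Borel map $\Gamma:\PR\to\{1,\ldots,\nu\}$. Let $\Pi$ have law $\mu$ on $\PR$ and let $\widehat\Pi=\E[\Pi\mid\Gamma(\Pi)]$. The \emph{defect} of $\Gamma$ is
$$D(\mu,\Gamma)=\sup_{f\in\mathcal C}\E[f(\Pi)-f(\widehat\Pi)].$$
\end{definition}

On $\PR$, every $f\in\mathcal C$ is $\frac12$-Lipschitz for $|\cdot|_1$. Hence
\begin{equation}\label{eq-first}
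D(\mu,\Gamma)\le\tfrac12\E|\Pi-\widehat\Pi|_1\le1.
\end{equation}
This only gives the order $\nu^{-1/(q-1)}$. The next result doubles the exponent, with no assumption on $\mu$.

\begin{theorem}\label{th-quant}
There is an absolute constant $C_0$ with the following property. For all $q\ge2$ and $\nu\ge1$, and every probability measure $\mu$ on $\PR$, there is a quantizer $\Gamma$ of size $\nu$ such that
$$D(\mu,\Gamma)\le\min\{C_0,600(q-1)^3\}\,\nu^{-2/(q-1)}.$$
\end{theorem}

\subsection{Approximation of the value and of an optimal stopping time}

Let $\Gamma_1,\ldots,\Gamma_{N-1}$ be quantizers of size $\nu$, and let $\Gamma_N\equiv1$. The scheme consists of a forward pass, which does not involve $g$, and a backward pass.

\begin{definition}
Set $M_0=1$, $\widehat\pi_0\equiv\pi_0$ and $\widehat\Pi_0=\pi_0$. For $1\le n\le N$, define
$$\widetilde\Pi_n=\Psi(\widehat\Pi_{n-1},O_n),\quad M_n=\Gamma_n(\widetilde\Pi_n),\quad\widehat\pi_n(m)=\E[\widetilde\Pi_n\mid M_n=m],\quad\widehat\Pi_n=\widehat\pi_n(M_n),$$
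with $\widehat\pi_n(m)=\pi_0$ if $\PP(M_n=m)=0$. Let $\mu_n$ be the law of $\widetilde\Pi_n$, and let $F_n(m,o)=\Gamma_n(\Psi(\widehat\pi_{n-1}(m),o))$. The \emph{weights} are
$$P_n^{ij}(m,m',u)=\int\1_{\{s\le u,\ F_n(m,o)=m'\}}k_{ij}(o)\mm(do),\qquad u\in U.$$
\end{definition}

\begin{definition}\label{def-back}
Set $\alpha_N(m)=(g(x_i))_{1\le i\le q}$. For $n=N-1,\ldots,0$, define
$$\alpha_n^i(m,u)=H^i(u)+\sum_{j,m'}P_{n+1}^{ij}(m,m',u)\,\alpha_{n+1}^j(m').$$
Let $u_n(m)$ maximize $\langle\alpha_n(m,u),\widehat\pi_n(m)\rangle$ over $u\in U$, and set
$$\alpha_n(m)=\alpha_n(m,u_n(m)),\qquad\widehat V_n=\langle\alpha_n(M_n),\widehat\Pi_n\rangle.$$
Finally, $\widehat\sigma$ is the stopping time of the rule with delays $R_n=u_n(M_n)$.
\end{definition}

This rule has size $\nu$, because $M_n=F_n(M_{n-1},O_n)$. There are $q^2\nu^2\,\mathrm{card}(U)$ weights per step, and the backward pass uses each of them once. Here is our main result.

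\begin{theorem}\label{th-main}
Let Assumptions~\ref{hyp-1} and~\ref{hyp-2} hold, and let $a=[g]_2+C_\lambda\osc(g)$. For all $\Delta>0$ and all quantizers, one has $\E[g(X_{\widehat\sigma})]=\widehat V_0$ and
\begin{equation}\label{eq-main1}
0\le V_0-\widehat V_0\le a\Delta+\osc(g)\sum_{n=1}^{N-1}D(\mu_n,\Gamma_n).
\end{equation}
Moreover, for every $\nu\ge1$ there are quantizers of size $\nu$, depending neither on $g$ nor on $\Delta$, for which
\begin{equation}\label{eq-main2}
0\le V_0-\widehat V_0\le a\Delta+\min\{C_0,600(q-1)^3\}\osc(g)\,(N-1)\,\nu^{-2/(q-1)}.
\end{equation}
\end{theorem}

To prove it, we split the error into $V_0-v_0(\pi_0)$ and $v_0(\pi_0)-\widehat V_0$. Proposition~\ref{prop-time} bounds the first term. The next two lemmas deal with the second.

\begin{lemma}\label{lem-exact}
For all $n$ and $m$, one has $\alpha_n(m)\in\mathcal A_n$. Moreover $\widehat V_0=\E[g(X_{\widehat\sigma})]$, and $\widehat\Pi_n$ is the law of $Z_n$ given $M_n$.
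\end{lemma}

\begin{proof}
Consider the rule with horizon $N-n$ that starts with memory $m$, updates it by $F_{n+1},F_{n+2},\ldots$ and reads its delays from $u_n,u_{n+1},\ldots$ By \eqref{eq-step} and backward induction, its performance vector is $\alpha_n(m)$. This gives the first two claims.

The third claim holds for $n=0$. If it holds for $n-1$, Lemma~\ref{lem-bayes} shows that $\widetilde\Pi_n$ is the law of $Z_n$ given $(M_{n-1},O_n)$. Since $M_n$ is a function of this pair, the claim follows for $n$.
\end{proof}

\begin{lemma}\label{lem-rec}
Let $\Xi_n=\E[v_n(\widehat\Pi_n)-\widehat V_n]$. Then $\Xi_N=0$ and, for $n<N$,
$$0\le\Xi_n\le\Xi_{n+1}+\E[v_{n+1}(\widetilde\Pi_{n+1})-v_{n+1}(\widehat\Pi_{n+1})].$$
\end{lemma}

\begin{proof}
The equality $\Xi_N=0$ is immediate. Lemma~\ref{lem-exact} shows that $\Xi_n\ge0$, and also that
$$\zeta=v_{n+1}(\widetilde\Pi_{n+1})-\langle\alpha_{n+1}(M_{n+1}),\widetilde\Pi_{n+1}\rangle\ge0.$$
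By Lemmas~\ref{lem-bayes} and~\ref{lem-exact}, the law of $O_{n+1}$ given $M_n$ is $k(\widehat\Pi_n,o)\mm(do)$. Hence, for every $u\in U$,
$$Jv_{n+1}(\widehat\Pi_n,u)-\langle\alpha_n(M_n,u),\widehat\Pi_n\rangle=\E[\zeta\1_{\{S_{n+1}\le u\}}\mid M_n]\le\E[\zeta\mid M_n].$$
Maximizing over $u$ and using Proposition~\ref{prop-dp}, we get $\Xi_n\le\E[\zeta]$. Finally, conditioning on $M_{n+1}$ gives $\E\langle\alpha_{n+1}(M_{n+1}),\widetilde\Pi_{n+1}\rangle=\E[\widehat V_{n+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
On $\PR$ one has $v_n=\inf g+\osc(g)f_n$ with $f_n\in\mathcal C$. Thus $\E[v_n(\widetilde\Pi_n)-v_n(\widehat\Pi_n)]\le\osc(g)D(\mu_n,\Gamma_n)$. For $n=N$ the left-hand side vanishes, since $v_N$ is linear. Summing the inequalities of Lemma~\ref{lem-rec} and adding Proposition~\ref{prop-time} gives \eqref{eq-main1}. Among the quantizers, only $\Gamma_1,\ldots,\Gamma_{n-1}$ enter the law $\mu_n$. We may therefore choose $\Gamma_1,\Gamma_2,\ldots$ one after the other by Theorem~\ref{th-quant}, which gives \eqref{eq-main2}.
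\end{proof}

\begin{remark}
By \eqref{eq-first}, the bound \eqref{eq-main1} is informative even for elementary grids. The example of \cite[Section 6]{bsd} has $q=3$, $N=9$, $\osc(g)=1$ and $a=4$. With $12000$ points and $\Delta=0.029$, the theoretical bound reported there is $49$. Cut $\PR$ regularly into $109^2<12000$ triangles, each of $\ell^1$ diameter $2/109$. With the same $\Delta$, the error of our scheme is at most $4\Delta+8/109<0.19$.
\end{remark}

\subsection{Construction of the quantizers}\label{sec-construction}

We now prove Theorem~\ref{th-quant}. We first build a noisy continuous measurement of $\Pi$ that loses little for every convex function. We then compare it with a measurement that takes finitely many values.

Keeping the first $r$ coordinates identifies $\pi\in\PR$ with a point $\theta$ of $\Theta=\{\theta\in\R_+^r:\sum_i\theta^i\le1\}$. By uniform approximation, it suffices to consider the functions $f\in\mathcal C$ given by finite sets $\mathcal A$. On $\Theta$, such a function is the maximum of finitely many affine functions, whose gradients lie in $[-1,1]^r$.

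\subsubsection{An entropic coupling}

Let $\Omega=[0,1]^r$ and $\tau>0$. There are smooth convex functions $\phi,\psi$ on $\R^r$ such that
$$p_\theta(y)=\1_\Omega(y)\exp\Big(\frac{\langle\theta,y\rangle-\phi(\theta)-\psi(y)}{\tau}\Big)$$
satisfies
\begin{equation}\label{eq-schr}
\int p_\theta(y)dy=1\quad\text{for all }\theta,\qquad\int p_\theta(y)\mu(d\theta)=1\quad\text{for all }y\in\Omega.
\end{equation}
Indeed, \eqref{eq-schr} is the Schr\"odinger system for two probability measures and a bounded cost. Such a system has bounded solutions in the almost everywhere sense, which Sinkhorn's algorithm computes; see \cite{dimarino}. The two equations express $\phi/\tau$ and $\psi/\tau$ as logarithms of Laplace transforms of compactly supported measures. These formulas define smooth convex versions for which \eqref{eq-schr} holds everywhere. Set
$$\bar y(\theta)=\int y\,p_\theta(y)dy,\qquad\bar\theta(y)=\int\theta\,p_\theta(y)\mu(d\theta)=\nabla\psi(y)\quad(y\in\Omega).$$

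\begin{lemma}\label{lem-ibp}
Let $f$ be as above, and let $f_y\le f$ be the first of its affine pieces that is maximal at $\bar\theta(y)$. Then
$$\int_\Omega\int_\Theta\big(f(\theta)-f_y(\theta)\big)p_\theta(y)\mu(d\theta)dy\le2r\tau.$$
\end{lemma}

\begin{proof}
Since $f_y$ is affine, replacing $f_y(\theta)$ by $f(\bar\theta(y))$ does not change the integral. Let $s(\theta)\in[-1,1]^r$ be the gradient of the first piece that is maximal at $\theta$. In the interior of $\Omega$,
$$\big(f(\theta)-f(\bar\theta(y))\big)p_\theta(y)\le\langle s(\theta),\theta-\bar\theta(y)\rangle p_\theta(y)=\tau\langle s(\theta),\nabla_yp_\theta(y)\rangle.$$
The normals of the cube are the vectors $\pm e_i$. By the divergence theorem, the integral of the right-hand side over $\Omega$ is therefore at most $\tau\int_{\partial\Omega}p_\theta$. Now integrate in $\theta$. By the second equation in \eqref{eq-schr}, the result is $\tau$ times the area of $\partial\Omega$, that is $2r\tau$.
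\end{proof}

Let $\omega=(\omega_1,\ldots,\omega_n)$ be a partition of unity, that is, a family of nonnegative Borel functions with sum $1$. We extend the definition of the defect by
$$D(\mu,\omega)=\sup_{f\in\mathcal C}\Big\{\int f\,d\mu-\sum_mf\Big(\int\pi\,\omega_m(\pi)\mu(d\pi)\Big)\Big\}.$$
By homogeneity of $f$, this equals $D(\mu,\Gamma)$ when $\omega_m=\1_{\{\Gamma=m\}}$.

\begin{lemma}\label{lem-compare}
Suppose that there are probability densities $\rho_m$ on $\Omega$ and a constant $b$ such that $\sum_m\omega_m(\theta)\rho_m(y)\le b\,p_\theta(y)$ on $\Theta\times\Omega$. Then $D(\mu,\omega)\le2br\tau$.
\end{lemma}

\begin{proof}
For each $y$, the function $f_y$ is affine and lies below $f$. Hence $f(\int\pi\omega_md\mu)\ge\int f_y\omega_md\mu$. Average this inequality against $\rho_m(y)dy$. The expression in braces is then at most
$$\int_\Omega\int_\Theta\big(f(\theta)-f_y(\theta)\big)\sum_m\omega_m(\theta)\rho_m(y)\,\mu(d\theta)dy.$$
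Since $f-f_y\ge0$, the hypothesis and Lemma~\ref{lem-ibp} give the result.
\end{proof}

\subsubsection{An explicit partition}

Fix $0<h\le1$. We call \emph{cells} the nonempty level sets in $\Theta$ of the map
\begin{equation}\label{eq-cells}
\theta\longmapsto\big\lfloor(r\theta+\bar y(\theta))/h\big\rfloor\in\N^r,
\end{equation}
where the integer part is taken coordinatewise.

\begin{lemma}\label{lem-cells}
There are at most $(9/h)^r$ cells. If $\theta$ and $\theta'$ lie in the closure of one cell, then
$$\KL(p_\theta\|p_{\theta'})+\KL(p_{\theta'}\|p_\theta)\le\frac{h^2}{4\tau}.$$
\end{lemma}

\begin{proof}
The coordinates of \eqref{eq-cells} add up to at most $k=\lfloor2r/h\rfloor$. The number of cells is thus at most $\binom{k+r}{r}\le(e(1+2/h))^r\le(9/h)^r$. The sum of the two divergences equals $\langle\theta-\theta',\bar y(\theta)-\bar y(\theta')\rangle/\tau$, and
\[4r\langle\theta-\theta',\bar y(\theta)-\bar y(\theta')\rangle\le|r(\theta-\theta')+\bar y(\theta)-\bar y(\theta')|^2\le rh^2.\qedhere\]
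\end{proof}

\begin{lemma}\label{lem-doeblin}
If $\tau=r^2h^2$, then for each cell $A$ there is a probability density $\rho_A$ such that $\rho_A\le e^{5/4}p_\theta$ for all $\theta\in A$.
\end{lemma}

\begin{proof}
Let $\delta=1/(4r^2)$ be the bound of Lemma~\ref{lem-cells}, and fix $\theta_0\in A$. For $\theta\in\overline A$,
$$\log\frac{p_\theta}{p_{\theta_0}}=G_\theta-\KL(p_{\theta_0}\|p_\theta)\quad\text{on }\Omega,\qquad G_\theta(y)=\frac{\langle\theta-\theta_0,y-\bar y(\theta_0)\rangle}{\tau}.$$
The function $G_\theta$ is centered under $p_{\theta_0}$. The inequality $\log t\le t-1$ and Pinsker's inequality give
$$\int|G_\theta|p_{\theta_0}=2\int(G_\theta)_+p_{\theta_0}\le2\TV(p_{\theta_0},p_\theta)+2\delta\le\sqrt\delta+2\delta.$$
Let $k\le r$ be the dimension of the span of $A-\theta_0$. Choose $\theta_1,\ldots,\theta_k\in\overline A$ so that the vectors $\theta_j-\theta_0$ span a parallelepiped of maximal $k$-dimensional volume. By Cramer's rule, each $\theta-\theta_0$ with $\theta\in A$ is a combination of these vectors with coefficients in $[-1,1]$. Therefore
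$$p_\theta\ge p_{\theta_0}\exp\Big(-\delta-\sum_{j=1}^k|G_{\theta_j}|\Big).$$
By Jensen's inequality, the right-hand side has integral at least $\exp(-\delta-r\sqrt\delta-2r\delta)\ge e^{-5/4}$. Normalizing it gives $\rho_A$.
\end{proof}

Suppose that $h=9\nu^{-1/r}\le1$, and take $\tau=r^2h^2$. The cells define a quantizer of size $\nu$. By Lemmas~\ref{lem-compare} and~\ref{lem-doeblin}, its defect is at most $2e^{5/4}r^3h^2\le600r^3\nu^{-2/r}$. If $9\nu^{-1/r}>1$, this bound holds for any quantizer by \eqref{eq-first}. The explicit part of Theorem~\ref{th-quant} is proved.

\subsubsection{A constant independent of the dimension}

To remove the factor $r^3$, we allow divergences of order $r$ within a cell, and we split each cell into exponentially many pieces. The next two lemmas are proved in Appendices~\ref{app-mix} and~\ref{app-pure}.

\begin{lemma}\label{lem-mix}
There is an absolute constant $C_1$ with the following property. Let $A\subset\Theta$ be nonempty, with $\KL(p_\theta\|p_{\theta'})\le r$ for all $\theta,\theta'\in A$. Then there are $n\le C_1^r$, a partition of unity $(\omega_m)_{m\le n}$ on $A$ and probability densities $(\rho_m)_{m\le n}$ on $\Omega$ such that $\sum_m\omega_m(\theta)\rho_m\le8p_\theta$ for all $\theta\in A$.
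\end{lemma}

\begin{lemma}\label{lem-pure}
For every partition of unity $\omega$ on $\PR$ with $n$ elements, there is a quantizer $\Gamma$ of size $(q+1)n$ such that $D(\mu,\Gamma)\le D(\mu,\omega)$.
\end{lemma}

\begin{proof}[End of the proof of Theorem~\ref{th-quant}]
Let $h=27C_1\nu^{-1/r}$ and $C_0=4(27C_1)^2$. If $h>1$, the result follows from \eqref{eq-first}. Otherwise take $\tau=h^2/(4r)$. By Lemma~\ref{lem-cells}, Lemma~\ref{lem-mix} applies to each cell. Extend the resulting functions by zero outside their cell. Together they form a partition of unity on $\Theta$ with at most $(9C_1/h)^r$ elements. By Lemma~\ref{lem-compare}, its defect is at most $16r\tau=4h^2=C_0\nu^{-2/r}$. Since $q+1\le3^r$, Lemma~\ref{lem-pure} turns it into a quantizer with at most $(27C_1/h)^r=\nu$ values.
\end{proof}

\section{A worst-case example}\label{sec-example}

We now show that the exponent in \eqref{eq-main2} and the factor $N$ cannot be improved, whatever rule of size $\nu$ is used. The rule may depend on the reward, and its delays are not restricted to a grid.

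\begin{theorem}\label{th-lower}
There are an absolute constant $c_0>0$ and constants $\varepsilon_q\in(0,1]$ with the following property. For all $q\ge2$ and $N\ge3$, there is a model satisfying Assumptions~\ref{hyp-1} and~\ref{hyp-2}, with $\osc(g)=1$, in which every rule of size $\nu\ge1$ satisfies
$$V_0-\E[g(X_\sigma)]\ge\min\big\{\varepsilon_q,\ c_0N\nu^{-2/(q-1)}\big\}.$$
\end{theorem}

The same bound holds for randomized rules, by conditioning on the randomization. Taking $\Delta$ small in Theorem~\ref{th-main}, we obtain the following consequence.

\begin{corollary}
Let $q\ge2$, $N\ge3$ and $0<\varepsilon<\varepsilon_q$. Let $\nu^*$ be the least $\nu$ such that every model with $q$ post-jump locations and horizon $N$ has a rule of size $\nu$ with loss at most $\varepsilon\osc(g)$. Then
$$(c_0N/\varepsilon)^{(q-1)/2}\le\nu^*\le\big\lceil(2C_0N/\varepsilon)^{(q-1)/2}\big\rceil.$$
\end{corollary}

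\subsection{The model}

Let $L=N-1$ and $t_k=k/L$. Take $d=r$ and
$$E=\bigcup_{i=1}^q(3i-1,3i+1)\times\R^{r-1},\qquad x_i=3ie_1,\qquad\Phi(x,t)=x+te_1,\qquad\lambda=0.$$
Let $Q(x_i+e_1,\cdot)=\delta_{x_i}$; the other values of $Q$ play no role. Thus $T_n=n$ and $Z_n=Z_0$. The initial law gives mass $1/2$ to $x_q$ and mass $1/(2r)$ to each other point. Take $\varphi(x_i)=e_i/L$ for $i\le r$, $\varphi(x_q)=0$ and $W_n\sim\mathcal N(0,I_r/L)$.

Let $z:[0,1]\to[0,1]^r$ be a continuous piecewise linear path that visits every vertex of the cube before time $1$. For $u\in[0,1]$, set
$$g(x_i+ue_1)=z^i(u)\quad(i\le r),\qquad g(x_q+ue_1)=1-\frac1r\sum_{i=1}^rz^i(u),$$
and let $g=0$ elsewhere. Both assumptions hold, and $\osc(g)=1$.

Under $\PP_q$, the law of the model started from $x_q$, the $Y_k$ are i.i.d.\ with law $\mathcal N(0,I_r/L)$. The likelihood ratio of $x_i$ against $x_q$ after $k$ observations is
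$$\ell_k^i=\exp(Y_1^i+\cdots+Y_k^i-t_k/2).$$
For any rule, $A=z(\sigma-\lfloor\sigma\rfloor)$ is a function of $Y_1,\ldots,Y_L$, and
\begin{equation}\label{eq-reward}
\E[g(X_\sigma)]=\frac12+\frac1{2r}\sum_{i=1}^r\E_q\big[A^i(\ell_L^i-1)\big].
\end{equation}
For $t\in[0,1]$ and $s>0$, let $w_t(s)$ be the mean of $(se^{G-(1-t)/2}-1)_+$, where $G\sim\mathcal N(0,1-t)$. This function is convex and, for $t<1$,
\begin{equation}\label{eq-gamma}
w_t''(s)=\frac1{s\sqrt{2\pi(1-t)}}\exp\Big(-\frac{(\log s+(1-t)/2)^2}{2(1-t)}\Big).
\end{equation}
The right-hand side of \eqref{eq-reward} is largest when $A^i=\1_{\{\ell_L^i>1\}}$. This choice is realized by waiting until $T_L$ and stopping when $z$ reaches the corresponding vertex. Hence $V_0=\frac12+\frac12w_0(1)$.

\subsection{Decomposition of the loss}

Fix a rule of size $\nu$ and let $\eta=V_0-\E[g(X_\sigma)]$. One has $A^i=\int_0^1\1_{\{A^i>s\}}ds$. Thus, for some $s\in(0,1)$, replacing $A$ by the vertex $A'=(\1_{\{A^i>s\}})_{i\le r}$ does not decrease the right-hand side of \eqref{eq-reward}. Add to the memory $2^r$ absorbing states labelled by the vertices, and enter the state $A'$ at the first $k$ such that $R_k<1$. The new memory $M_k'$ takes at most $\nu+2^r\le3^r\nu$ values. It is deterministic for $k=0$, and it is a function of $(M_{k-1}',Y_k)$ for $k\ge1$. Moreover, $A'$ is a function of $M_L'$.

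Define random vectors in $(0,\infty)^r$ by
$$\widehat\ell_k=\E_q[\ell_k\mid M_k'],\qquad\widetilde\ell_k=\E_q[\ell_k\mid M_{k-1}',Y_k].$$
Then
\begin{equation}\label{eq-ell}
\widetilde\ell_k^{\,i}=\widehat\ell_{k-1}^{\,i}\,e^{Y_k^i-1/(2L)},\qquad\widehat\ell_k=\E_q[\widetilde\ell_k\mid M_k'].
\end{equation}
Set $\bar w_k(\ell)=\frac1r\sum_iw_{t_k}(\ell^i)$, and define the loss at step $k$ by
$$\eta_k=\E_q[\bar w_k(\widetilde\ell_k)-\bar w_k(\widehat\ell_k)].$$
It is nonnegative by Jensen's inequality. The first identity in \eqref{eq-ell} gives $\E_q[\bar w_k(\widetilde\ell_k)]=\E_q[\bar w_{k-1}(\widehat\ell_{k-1})]$. Conditioning on $M_L'$ gives $\E_q[A'^i(\ell_L^i-1)]\le\E_q[(\widehat\ell_L^{\,i}-1)_+]$. Therefore
\begin{equation}\label{eq-sum}
\sum_{k=1}^L\eta_k=w_0(1)-\E_q[\bar w_L(\widehat\ell_L)]\le2\eta.
\end{equation}

\subsection{Distribution of the filter of a nearly optimal rule}

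Let $\gamma_t$ be the density of $\mathcal N(0,tI_r)$. Set, coordinatewise,
$$\widehat\xi_k=\log\widehat\ell_k+t_k/2,\qquad\widetilde\xi_k=\log\widetilde\ell_k+t_k/2.$$
Then $\widehat\xi_0=0$ and $\widetilde\xi_k=\widehat\xi_{k-1}+Y_k$. For $t\in(t_{k-1},t_k]$, let $p_t$ be the convolution of $\gamma_{t-t_{k-1}}$ with the law of $\widehat\xi_{k-1}$ under $\PP_q$. In particular, $p_{t_k}$ is the density of $\widetilde\xi_k$. With unlimited memory one would have $p_t=\gamma_t$. Let $n=\lfloor L/2\rfloor$, so that $1/3\le t_n\le1/2$.

\begin{proposition}\label{prop-tv}
There is $\varepsilon_q\in(0,1]$, depending only on $q$, such that $\eta\le\varepsilon_q$ implies
$$\int_0^{t_n}\TV(p_t,\gamma_t)dt\le\frac1{48}.$$
\end{proposition}

We use the parabolic Calder\'on--Zygmund estimate of weak type $(1,1)$; see \cite{fabes} and \cite[Chapter I, Section 5]{stein}. It states that if $f\in C_c^\infty(\R\times\R^r)$ and $u(t,\cdot)=\int_{-\infty}^t\gamma_{t-s}*f(s,\cdot)ds$, then
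\begin{equation}\label{eq-cz}
\big|\{(t,x):|\partial_{x^i}\partial_{x^j}u(t,x)|>b\}\big|\le C(r)\|f\|_{L^1}/b\qquad\text{for all }b>0.
\end{equation}
The estimate extends to $f=\sum_{k\le n}\delta_{t_k}\otimes m_k$, where the $m_k$ are finite signed measures with compact support, with $\sum_k|m_k|(\R^r)$ in place of $\|f\|_{L^1}$. Indeed, $u$ is then smooth off the hyperplanes $t=t_k$, so it suffices to mollify $f$ and apply Fatou's lemma.

\begin{proof}[Proof of Proposition~\ref{prop-tv}]
Let $R\ge1$. Choose a smooth function $\chi:\R^r\to[0,1]$ supported in $[-R,R]^r$, with $\chi(0)=1$ and with first and second derivatives bounded by $C(r)/R$. No constant below depends on $L$, on $\nu$ or on the rule.

We first describe the effect of one update of the memory. Let $k\le n$ and $\delta_k=\widetilde\ell_k-\widehat\ell_k$. Let $\zeta$ be either $\bar w_k$ or a smooth function with compact support in $(0,\infty)^r$. Taylor's formula and the second identity in \eqref{eq-ell} give
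\begin{equation}\label{eq-taylor}
\E_q[\zeta(\widetilde\ell_k)-\zeta(\widehat\ell_k)]=\E_q\int_0^1(1-s)\big\langle\nabla^2\zeta(\widehat\ell_k+s\delta_k)\delta_k,\delta_k\big\rangle ds,
\end{equation}
where $\nabla^2$ denotes the Hessian. By \eqref{eq-gamma}, $\nabla^2\bar w_k$ is nonnegative everywhere. On $K=[e^{-R-1},e^R]^r$, its eigenvalues are bounded below by a positive constant depending only on $r$ and $R$. Taking $\zeta=\bar w_k$, we get
$$\E_q\int_0^1(1-s)\1_K(\widehat\ell_k+s\delta_k)|\delta_k|^2ds\le C(r,R)\eta_k.$$
Now take $\zeta(\ell)=(\chi f)(\log\ell+t_k/2)$, with $f$ smooth on $\R^r$. This function is supported in $K$. By the chain rule, \eqref{eq-taylor} becomes
\begin{equation}\label{eq-jump}
\E_q[(\chi f)(\widetilde\xi_k)-(\chi f)(\widehat\xi_k)]=\sum_{|\alpha|\le2}\int\partial^\alpha f\,dm_{k,\alpha}.
\end{equation}
Here $\alpha$ is a multi-index of order $|\alpha|$. The signed measures $m_{k,\alpha}$ have compact support, do not depend on $f$, and satisfy $|m_{k,\alpha}|(\R^r)\le C(r,R)\eta_k$.

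Next we apply Duhamel's principle. Fix $x\in\R^r$ and $t\in(0,t_n)$ distinct from the $t_k$. For $0<s<t$, let
$$I(s)=\int\chi(y)\gamma_{t-s}(x-y)p_s(y)dy.$$
Then $I(0+)=\gamma_t(x)$ and $I(t-)=\chi(x)p_t(x)$. Between the times $t_k$, the density $p_s$ solves the heat equation, and $I'$ is obtained by integration by parts. The jump of $I$ at $t_k$ is the opposite of \eqref{eq-jump}, with $f=\gamma_{t-t_k}(x-\cdot)$. Hence $\chi p_t=\gamma_t+B_t+B_t'$, where
\begin{align*}
B_t={}&\int_0^t\sum_{i=1}^r\Big(\tfrac12\gamma_{t-s}*(p_s\partial_i^2\chi)-\partial_i\gamma_{t-s}*(p_s\partial_i\chi)\Big)ds\\
&-\sum_{k\ge1:\,t_k<t}\ \sum_{|\alpha|\le1}(-1)^{|\alpha|}\partial^\alpha\gamma_{t-t_k}*m_{k,\alpha},\\
B_t'={}&-\sum_{k\ge1:\,t_k<t}\ \sum_{|\alpha|=2}\partial^\alpha\gamma_{t-t_k}*m_{k,\alpha}.
\end{align*}
One has $\|p_s\|_{L^1}=1$ and $\|\partial_i\gamma_s\|_{L^1}\le s^{-1/2}$. With \eqref{eq-sum} and \eqref{eq-cz}, this gives, on $(0,t_n)\times\R^r$,
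$$\|B\|_{L^1}\le C(r)/R+C(r,R)\eta,\qquad\big|\{|B'|>b\}\big|\le C(r,R)\eta/b.$$

Finally we use positivity. Since $p_t\ge\chi p_t\ge0$, one has $(\gamma_t-p_t)_+\le|B_t|+\min\{\gamma_t,|B_t'|\}$. Let $\vartheta(b)$ be the measure of $\{(t,x):0<t<1/2,\ \gamma_t(x)>b\}$, so that $\int_0^\infty\vartheta(b)db=1/2$. Then
$$\int_0^{t_n}\TV(p_t,\gamma_t)dt\le\frac{C(r)}R+C(r,R)\eta+\int_0^\infty\min\Big\{\vartheta(b),\frac{C(r,R)\eta}b\Big\}db.$$
Choose $R$ so that the first term is at most $1/96$. The other two terms then depend only on $r$ and $\eta$. They tend to $0$ with $\eta$, by dominated convergence.
\end{proof}

\subsection{Proof of the lower bound}

It remains to bound from below the loss at a step where $p_{t_k}$ is close to $\gamma_{t_k}$. For $s,s'>0$, let
$$\beta_t(s,s')=w_t(s)-w_t(s')-w_t'(s')(s-s')\ge0.$$
The following estimate is proved in Appendix~\ref{app-ball}.

\begin{lemma}\label{lem-ball}
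There is an absolute constant $C_2$ such that, for all $t\in[1/6,1/2]$, $s'>0$ and $\delta>0$, and for $G\sim\mathcal N(-t/2,t)$,
$$\E\exp\big(-\beta_t(e^G,s')/\delta\big)\le C_2\sqrt\delta.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-lower}]
We may assume that $\eta\le\varepsilon_q$. Convolution does not increase total variation, so $\TV(p_{t_k},\gamma_{t_k})\le\TV(p_t,\gamma_t)$ for $t\in(t_{k-1},t_k]$. By Proposition~\ref{prop-tv}, at most $L/12$ indices $k\le n$ satisfy $\TV(p_{t_k},\gamma_{t_k})>1/4$. The interval $[n/2,n]$ contains at least $n/2\ge L/6$ integers. Thus at least $L/12$ indices $k$ satisfy
$$1/6\le t_k\le1/2\qquad\text{and}\qquad\TV(p_{t_k},\gamma_{t_k})\le1/4.$$

Fix such an index and let $\delta=(12eC_2)^{-2}\nu^{-2/r}$. Let $\mathcal B$ be the set of $\xi\in\R^r$ such that
$$\sum_{i=1}^r\beta_{t_k}(e^{\xi^i-t_k/2},s^i)\le r\delta$$
for some value $s$ of $\widehat\ell_k$. There are at most $3^r\nu$ such values. Under $\gamma_{t_k}$ the coordinates are independent, so Markov's inequality and Lemma~\ref{lem-ball} give
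$$\int_{\mathcal B}\gamma_{t_k}\le3^r\nu\,e^r(C_2\sqrt\delta)^r=4^{-r}\le1/4.$$
Hence $\PP_q(\widetilde\xi_k\notin\mathcal B)\ge1/2$. By the second identity in \eqref{eq-ell},
$$\eta_k=\frac1r\sum_{i=1}^r\E_q\big[\beta_{t_k}(\widetilde\ell_k^{\,i},\widehat\ell_k^{\,i})\big]\ge\frac\delta2.$$
Summing over these indices and using \eqref{eq-sum}, we find $\eta\ge L\delta/48\ge N\delta/72$. The theorem follows with $c_0=(12eC_2)^{-2}/72$.
\end{proof}

\appendix

\section{Finite mixtures below log-concave densities}\label{app-mix}

We prove Lemma~\ref{lem-mix}. The sum of two independent samples of $p_\theta$ is a sufficient statistic, so $p_\theta$ is a mixture of densities that do not depend on $\theta$. We make this mixture finite by random sampling, as in Wyner's covering argument \cite{wyner}.

We use the Vapnik--Chervonenkis inequality \cite[Theorem 12.5 and Chapter 13]{dgl}. For $n$ i.i.d.\ points and a class of sets of VC dimension at most $V$, all the empirical frequencies are within $t$ of the true probabilities, except on an event of probability at most $8(n+1)^Ve^{-nt^2/32}$. Half-spaces of $\R^{r+1}$ have VC dimension $r+2$.

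\begin{proof}[Proof of Lemma~\ref{lem-mix}]
\emph{Step 1: a common set of small volume.} Each $p_\theta$ is log-concave. Let $p_\theta^*$ be its maximum, attained at $y^*$. Integrating the inequality $\sqrt{p_\theta(y)p_\theta^*}\le p_\theta((y+y^*)/2)$ gives
\begin{equation}\label{eq-sqrt}
\int\sqrt{p_\theta}\le2^r/\sqrt{p_\theta^*}.
\end{equation}
Fix $\theta_0\in A$, and write $p=p_{\theta_0}$ and $p^*=p_{\theta_0}^*$. For $\theta\in A$, Jensen's inequality and \eqref{eq-sqrt} give
$$e^{-r/2}\le\int\sqrt{p_\theta p}\le2^r\sqrt{p^*/p_\theta^*}.$$
Thus $p_\theta^*\le(4e)^rp^*$.

The set $K_0=\{p\ge e^{-18r}p^*\}$ is convex, and $|K_0|\le e^{18r}/p^*$. Outside $K_0$ one has $p\le e^{-9r}\sqrt{p^*p}$, so \eqref{eq-sqrt} gives $\int_{K_0^c}p\le2^re^{-9r}\le e^{-8r}$. Apply the entropy inequality $\int fp_\theta\le\KL(p_\theta\|p)+\log\int e^fp$ to $f=8r\1_{K_0^c}$. It yields
$$\int_{K_0^c}p_\theta\le\frac{r+\log2}{8r}\le\frac14.$$
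Let $K$ be the interior of $K_0+K_0=2K_0$. Set $P_\theta=p_\theta*p_\theta$ and $B=(8e^{19})^r$. For all $\theta\in A$,
\begin{equation}\label{eq-bulk}
\int_KP_\theta\ge\frac9{16},\qquad|K|\sup P_\theta\le|K|\,p_\theta^*\le B.
\end{equation}
For $z\in K\subset(0,2)^r$ one has $P_\theta(z)>0$, and
$$\rho(y\mid z)=\frac{p_\theta(y)p_\theta(z-y)}{P_\theta(z)}$$
is a probability density in $y$. By the exponential form of $p_\theta$, it does not depend on $\theta$.

\medskip\noindent
\emph{Step 2: sampling.} Let $n=\lceil B^3\rceil+1$, so that $n\le C_1^r$ with $C_1$ absolute. Let
$$\delta=8(n+1)^{r+2}\exp\Big(-\frac{n-1}{2^{13}B^2}\Big).$$
One has $\log(n+1)\le65r$ and $B/2^{13}\ge e^{11r}$. Hence $(2n+1)\delta\le16\exp(65r(r+3)-e^{11r})<1$.

Draw $z_1,\ldots,z_n$ independently and uniformly in $K$. Consider the family of functions $z\mapsto|K|P_\theta(z)$, $\theta\in A$, and, for a fixed $y\in\Omega$, the family $z\mapsto|K|p_\theta(z-y)$, $\theta\in A$. Both take values in $[0,B]$. In each family, the functions have the form $c(\theta)e^{\langle\theta,z\rangle/\tau}f(z)$, with $c(\theta)>0$ and a fixed $f\ge0$. Their superlevel sets at positive levels are cut out of $\{f>0\}$ by half-spaces in the variable $(z,\log f(z))$. These sets therefore have VC dimension at most $r+2$.

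Apply the Vapnik--Chervonenkis inequality with $t=1/(16B)$ and integrate over the levels. For either family, and for $n$ or $n-1$ sample points, all empirical means are within $1/16$ of the true means with probability at least $1-\delta$. By continuity in $\theta$, we may restrict $\theta$ to a countable dense subset of $A$ and the levels to rational values, so all the events involved are measurable.

By \eqref{eq-bulk}, with probability at least $1-\delta$,
\begin{equation}\label{eq-cover}
\frac{|K|}n\sum_{m=1}^nP_\theta(z_m)\ge\frac12\qquad\text{for all }\theta\in A.
\end{equation}
Let $\Omega'$ be the random set of those $y\in\Omega$ for which
\begin{equation}\label{eq-good}
\frac{|K|}n\sum_{m=1}^np_\theta(z_m-y)\le2\qquad\text{for all }\theta\in A.
\end{equation}
In the second family the true means are at most $1$. One point contributes at most $B/n\le1/2$ to the left-hand side of \eqref{eq-good}. Using the other $n-1$ points, we obtain $\PP(y\notin\Omega'\mid z_m)\le\delta$ for each $y$ and $m$. By Fubini's theorem, $\int_{\Omega\setminus\Omega'}\rho(y\mid z_m)dy$ has expectation at most $\delta$. It thus exceeds $1/2$ with probability at most $2\delta$. Since $(2n+1)\delta<1$, some sample satisfies \eqref{eq-cover} together with $\int_{\Omega'}\rho(y\mid z_m)dy\ge1/2$ for every $m$.

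\medskip\noindent
\emph{Step 3: the mixture.} For this sample, set
$$\omega_m(\theta)=\frac{P_\theta(z_m)}{\sum_lP_\theta(z_l)},\qquad\rho_m(y)=\frac{\1_{\Omega'}(y)\rho(y\mid z_m)}{\int_{\Omega'}\rho(y'\mid z_m)dy'}.$$
By \eqref{eq-cover} and \eqref{eq-good}, for all $\theta\in A$ and $y\in\Omega$,
\[\sum_m\omega_m(\theta)\rho_m(y)\le4\,\1_{\Omega'}(y)\,p_\theta(y)\,\frac{|K|}n\sum_mp_\theta(z_m-y)\le8p_\theta(y).\qedhere\]
\end{proof}

\section{From partitions of unity to quantizers}\label{app-pure}

Lemma~\ref{lem-pure} follows from the extreme point argument of Lindenstrauss \cite{lindenstrauss}.

\begin{proof}[Proof of Lemma~\ref{lem-pure}]
Consider the partitions of unity $\omega'\in L^\infty(\mu)^n$ such that $\int\pi\omega_m'd\mu=\int\pi\omega_md\mu$ for all $m$. These are $nq$ linear constraints, and they imply $D(\mu,\omega')=D(\mu,\omega)$. The set so defined is nonempty, convex and weak-$*$ compact. Let $\omega'$ be an extreme point, and let $B=\{\max_m\omega_m'<1\}$.

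Suppose that $B$ contains $nq+1$ disjoint sets $B_j$ of positive measure. For each $j$, there are $m\ne m'$ such that $\zeta_j=\1_{B_j}\min(\omega_m',\omega_{m'}')(e_m-e_{m'})$ is not zero in $L^\infty(\mu)^n$. Some nontrivial combination $\zeta$ of the $\zeta_j$, with coefficients in $[-1,1]$, satisfies the $nq$ homogeneous constraints. Then $\omega'+\zeta$ and $\omega'-\zeta$ both belong to our set, which contradicts extremality.

The restriction of $\mu$ to $B$ is therefore carried by a set $B_0$ of at most $nq$ points. Let $\Gamma$ take a separate value at each point of $B_0$, and the value $m$ on $A_m=\{\omega_m'=1\}\setminus B_0$. Give it the value $1$ on the remaining null set. Every $f\in\mathcal C$ is subadditive and positively homogeneous, so
$$\sum_mf\Big(\int\pi\omega_m'd\mu\Big)\le\sum_mf\Big(\int_{A_m}\pi\,d\mu\Big)+\sum_{\pi\in B_0}\mu(\{\pi\})f(\pi).$$
This shows that $D(\mu,\Gamma)\le D(\mu,\omega')$.
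\end{proof}

\section{A one-dimensional estimate}\label{app-ball}

\begin{proof}[Proof of Lemma~\ref{lem-ball}]
Let $s=e^x$, $s'=e^{x'}$ and $l=\min\{1,|x-x'|\}$. The quantity $\beta_t(s,s')$ is the integral of $|s-u|w_t''(u)$ over the interval between $s$ and $s'$. Keep only the part where $|\log u-x|\le l$. This is an interval with endpoint $s$ and length at least $e^{x-1}l$. Since $1/2\le1-t\le1$, formula \eqref{eq-gamma} shows that, on this interval,
$$w_t''(u)\ge(2\pi)^{-1/2}\exp\big(-|x|-1-(|x|+2)^2\big).$$
Hence there is an absolute constant $c>0$ such that
$$\beta_t(e^x,s')\ge c\,e^{-3x^2/2}\min\{1,|x-x'|^2\}.$$
For $j\in\mathbb Z$, let $b_j=c\,e^{-3(|j|+1)^2/2}$. Using $e^{-u}\le u^{-1/2}$, we get
$$\int_j^{j+1}e^{-\beta_t(e^x,s')/\delta}dx\le\sqrt{\pi\delta/b_j}+e^{-b_j/\delta}\le3\sqrt{\delta/b_j}.$$
Since $1/6\le t\le1/2$, the density of $G$ is at most $e^{-(x+t/2)^2}$. On $[j,j+1]$, this is at most $Ce^{-7j^2/8}$ with $C$ absolute. Summing over $j$ gives the lemma, because $\sum_j\exp(-7j^2/8+3(|j|+1)^2/4)$ is finite.
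\end{proof}

\begin{thebibliography}{99}

\bibitem{allard}
W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. {\em Proc. Sympos. Pure Math.}, 44:1--28, 1986.

\bibitem{bsd}
A.~Brandejsky, B.~de~Saporta, and F.~Dufour. Optimal stopping for partially observed piecewise-deterministic Markov processes. {\em Stochastic Process. Appl.}, 123(8):3201--3238, 2013. Our references are to the version arXiv:1207.2886.

\bibitem{bremaud}
P.~Br\'emaud. {\em Point processes and queues}. Springer, New York, 1981.

\bibitem{bronshtein}
E.~M. Bronshtein and L.~D. Ivanov. The approximation of convex sets by polyhedra. {\em Siberian Math. J.}, 16:852--853, 1975.

\bibitem{cleynen}
A.~Cleynen and B.~de~Saporta. Change-point detection for piecewise deterministic Markov processes. {\em Automatica}, 97:234--247, 2018.

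\bibitem{davis}
M.~H.~A. Davis. {\em Markov models and optimization}. Chapman \& Hall, London, 1993.

\bibitem{dpr}
G.~De~Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. {\em Ann. of Math.}, 184(3):1017--1039, 2016.

\bibitem{sdg}
B.~de~Saporta, F.~Dufour, and K.~Gonzalez. Numerical method for optimal stopping of piecewise deterministic Markov processes. {\em Ann. Appl. Probab.}, 20(5):1607--1637, 2010.

\bibitem{dgl}
L.~Devroye, L.~Gy\"orfi, and G.~Lugosi. {\em A probabilistic theory of pattern recognition}. Springer, New York, 1996.

\bibitem{dimarino}
S.~Di~Marino and A.~Gerolin. An optimal transport approach for the Schr\"odinger bridge problem and convergence of Sinkhorn algorithm. {\em J. Sci. Comput.}, 85:27, 2020.

\bibitem{dudley}
R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. {\em J. Approx. Theory}, 10:227--236, 1974.

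\bibitem{fabes}
E.~B. Fabes and N.~M. Rivi\`ere. Singular integrals with mixed homogeneity. {\em Studia Math.}, 27:19--38, 1966.

\bibitem{kartowsky}
A.~Kartowsky and I.~Tal. Greedy-merge degrading has optimal power-law. {\em IEEE Trans. Inform. Theory}, 65(2):917--934, 2019.

\bibitem{kutay}
E.~Kutay, A.~Eryilmaz, and N.~Shroff. Finite-memory control of POMDPs: fundamental limits and efficient design. arXiv:2611.03414, 2026.

\bibitem{lemaire}
V.~Lemaire, T.~Montes, and G.~Pag\`es. New weak error bounds and expansions for optimal quantization. arXiv:1903.10330, 2019.

\bibitem{lindenstrauss}
J.~Lindenstrauss. A short proof of Liapounoff's convexity theorem. {\em J. Math. Mech.}, 15:971--972, 1966.

\bibitem{nnr}
M.~Nasz\'odi, F.~Nazarov, and D.~Ryabogin. Fine approximation of convex bodies by polytopes. {\em Amer. J. Math.}, 142(3):809--820, 2020.

\bibitem{ppp}
G.~Pag\`es, H.~Pham, and J.~Printems. An optimal Markovian quantization algorithm for multi-dimensional stochastic control problems. {\em Stoch. Dyn.}, 4(4):501--545, 2004.

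\bibitem{prs}
H.~Pham, W.~Runggaldier, and A.~Sellami. Approximation by quantization of the filter process and applications to optimal stopping problems under partial observation. {\em Monte Carlo Methods Appl.}, 11(1):57--81, 2005.

\bibitem{pineau}
J.~Pineau, G.~Gordon, and S.~Thrun. Anytime point-based approximations for large POMDPs. {\em J. Artificial Intelligence Res.}, 27:335--380, 2006.

\bibitem{saldi}
N.~Saldi, S.~Y\"uksel, and T.~Linder. Finite model approximations for partially observed Markov decision processes with discounted cost. arXiv:1710.07009, 2017.

\bibitem{smallwood}
R.~D. Smallwood and E.~J. Sondik. The optimal control of partially observable Markov processes over a finite horizon. {\em Oper. Res.}, 21(5):1071--1088, 1973.

\bibitem{stein}
E.~M. Stein. {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

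\bibitem{tal}
I.~Tal. On the construction of polar codes for channels with moderate input alphabet sizes. {\em IEEE Trans. Inform. Theory}, 63(3):1501--1509, 2017.

\bibitem{wyner}
A.~D. Wyner. The common information of two dependent random variables. {\em IEEE Trans. Inform. Theory}, 21(2):163--179, 1975.

\end{thebibliography}
\end{document}
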